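\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[text={6.5in,9.5in}, centering, letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\tikzset{v/.style={circle,fill,inner sep=1.5pt}}

\title[Plumbed Homology Spheres Bounding Mazur Manifolds]{Ramanujam Spheres and Plumbed Homology Spheres with Many Nodes Bounding Mazur Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\c{S}avk showed that the boundaries of the Ramanujam plumbings $W(n)$ bound homology $4$-balls with two $1$-handles and two $2$-handles. We prove that they all bound Mazur manifolds, which is optimal. In fact the associated affine surfaces, including Ramanujam's, are interiors of Mazur manifolds. These homology spheres belong to a family with three rational parameters, all of whose members bound contractible $4$-manifolds. The family contains infinitely many negative-definite plumbings with three nodes and with four nodes. We also show that every number of nodes occurs among plumbed boundaries of Mazur manifolds.
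\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

In the topological category, every integral homology $3$-sphere is the boundary of a contractible $4$-manifold \cite{Fre82}. This fails in the smooth category, where the following question is still open.\footnote{From now on manifolds are smooth and homology has integer coefficients. We ignore orientations when we say that one manifold bounds another.}

\begin{problem}[Problem 4.2, \cite{K78}]
Which homology spheres bound contractible $4$-manifolds, or at least homology balls?
\end{problem}

The strongest positive answer for a homology sphere other than $S^3$ is that it bounds a \emph{Mazur manifold} \cite{M61}, that is, a contractible manifold with one $0$-handle, one $1$-handle and one $2$-handle. Indeed, a contractible manifold with fewer than three handles is $B^4$. Akbulut and Kirby \cite{AK79}, Casson and Harer \cite{CH81}, and Fickle \cite{F84} found many Brieskorn spheres with this property. Their plumbing graphs have one node. Families with two nodes are due to Maruyama \cite{M82}, Akbulut and Karakurt \cite{AK14}, and \c{S}avk \cite{S20}.

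For three nodes, \c{S}avk introduced the plumbings $W(n)$ of Figure~\ref{fig:W}. He proved that $\partial W(n)$ bounds a homology ball with one $0$-handle, two $1$-handles and two $2$-handles \cite[Theorem~1.5]{S20}. Aguilar and \c{S}avk \cite{AS22} obtained the same handle count for the companion family $W'(n)$, which they call $Y(n)$. They also identified $W(n)$ and $W'(n)$ with the graphs at infinity of contractible affine surfaces constructed by Zaidenberg \cite{Z93}. The graph $W(1)$ has only two nodes and belongs to Ramanujam's surface \cite{R71}. Kirby showed that $\partial W(1)$ bounds a Mazur manifold, see \cite[p.~56]{M80}. Our first theorem reaches the optimal handle count for both families.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.78, font=\scriptsize]
\begin{scope}
\draw (0,0)--(7.6,0) (1,0)--(1,-0.8) (2.4,0)--(2.4,-0.8) (4,0)--(4,-0.8);
\draw[dotted,thick] (2.4,-0.8)--(2.4,-1.8);
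\foreach \p/\w in {0/-3,1/-1,2.4/-3,4/-1,4.8/-2,5.6/-2,6.4/-2,7.6/{-n-1}}
  \node[v,label=above:{$\w$}] at (\p,0) {};
\foreach \p/\q in {1/-0.8,2.4/-0.8,2.4/-1.8,4/-0.8}
  \node[v,label=left:{$-2$}] at (\p,\q) {};
\node[right] at (2.45,-1.5) {$n-1$ vertices};
\end{scope}
\begin{scope}[xshift=10cm]
\draw (0,0)--(7,0) (1,0)--(1,-0.8) (2.4,0)--(2.4,-0.8) (3.8,0)--(3.8,-0.8);
\draw[dotted,thick] (7,0)--(8.2,0);
\foreach \p/\w in {0/-3,1/-1,2.4/-2,3.8/-1,4.6/-2,5.4/-2,6.2/-3,7/-2,8.2/-2}
  \node[v,label=above:{$\w$}] at (\p,0) {};
\foreach \p/\w in {1/-2,2.4/{-n-1},3.8/-2}
  \node[v,label=below:{$\w$}] at (\p,-0.8) {};
\node at (7.6,-0.5) {$n-1$ vertices};
\end{scope}
\end{tikzpicture}
\caption{The plumbings $W(n)$ (left) and $W'(n)$ (right). The weights are derived from Zaidenberg's construction in Section~\ref{planes}.}
\label{fig:W}
\end{figure}

\begin{theorem}
\label{main}
For every $n\geq 1$, the homology spheres $\partial W(n)$ and $\partial W'(n)$ bound Mazur manifolds.
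\end{theorem}

The affine surfaces themselves provide such fillings.

\begin{theorem}
\label{affine}
For every $n\geq 1$, Zaidenberg's surfaces with graphs $W(n)$ and $W'(n)$ are diffeomorphic to interiors of Mazur manifolds. In particular, this holds for the Ramanujam surface.
\end{theorem}

Theorem~\ref{main} is also a special case of a general construction. Given non-zero rational numbers $x_1,x_2,x_3$, let $M(x_1,x_2,x_3)$ be the $3$-manifold of Figure~\ref{fig:M}. Each vertex stands for an unknot with the indicated surgery coefficient, and each edge stands for a Hopf clasp. Expanding the fractions gives an integral plumbing graph $G(x_1,x_2,x_3)$, see Section~\ref{plumbings}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85, font=\small]
\node[v,label=above:{$-1$}] at (0,1) {};
\foreach \p/\i/\j in {-3/1/3,0/2/1,3/3/2}{
 \draw (0,1)--(\p,0) (\p-0.7,-0.8)--(\p,0)--(\p+0.7,-0.8);
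 \node[v,label=below:{$x_{\j}$}] at (\p-0.7,-0.8) {};
 \node[v,label=below:{$1/x_{\i}$}] at (\p+0.7,-0.8) {};}
\node[v,label=left:{$-1$}] at (-3,0) {};
\node[v,label=right:{$-1$}] at (0,0) {};
\node[v,label=right:{$-1$}] at (3,0) {};
\end{tikzpicture}
\caption{The plumbed $3$-manifold $M(x_1,x_2,x_3)$.}
\label{fig:M}
\end{figure}

\begin{theorem}
\label{family}
Let $x_i=p_i/q_i$ for $i=1,2,3$, where the $p_i$ and $q_i$ are non-zero integers with
\begin{equation}
\label{unimodular}
p_1p_2p_3-q_1q_2q_3=\pm 1.
\end{equation}
Then $M(x_1,x_2,x_3)$ is a homology sphere, and it bounds a contractible manifold with one $0$-handle, two $1$-handles and two $2$-handles. If one of the six integers is $\pm1$, then it bounds a Mazur manifold.
\end{theorem}

For example, $\partial W(n)=-M\left(-2,-\frac23,\frac{3n+1}{4n+1}\right)$. The graphs $W(n)$ are indefinite, as they lie at infinity of affine surfaces. Negative-definite graphs are of special interest because they describe links of normal surface singularities. To our knowledge, the negative-definite homology spheres previously known to bound contractible manifolds have at most two nodes. Positive parameters give more.

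\begin{theorem}
\label{definite}
If the parameters in Theorem~\ref{family} are positive, then $G(x_1,x_2,x_3)$ is minimal and negative-definite. In particular, the following are infinite families of singularity links, indexed by $n\geq1$.
\begin{enumerate}
\item $M\left(2,\frac23,\frac{3n+1}{4n+1}\right)$ has three nodes and seven branches, and bounds a Mazur manifold.
\item $M\left(\frac23,\frac23,\frac{9n-2}{4n-1}\right)$ has four nodes and nine branches, and bounds a contractible manifold with one $0$-handle, two $1$-handles and two $2$-handles.
\end{enumerate}
\end{theorem}

We do not know whether negative-definite examples with five or more nodes exist. Without definiteness there is no bound, even for Mazur manifolds.

\begin{theorem}
\label{many}
For every $N\geq1$, infinitely many plumbed homology spheres with $N$ nodes and $2N+1$ branches bound Mazur manifolds. Moreover, every finite tree has a subdivision which is contained in the JSJ tree of a plumbed homology sphere bounding a Mazur manifold.
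\end{theorem}

The examples with $N\geq 4$ are splices with the square knot. They bound contractible manifolds by the work of Gordon \cite{G75}, and our addition is the handle count.

Several of our tools have earlier sources. As in \cite{CH81, S20}, we look for a surgery to $S^1\times S^2$. We find it through a crossing change lemma, which iterates the blow up of Akbulut and Larson \cite{AL18} along the Euclidean algorithm. Lokteva \cite{L22}, extending the expansions of Lisca \cite{L07}, used the same kind of iteration to obtain definite plumbings with up to four nodes whose boundaries bound \emph{rational} homology balls. Here we apply it to the $(3,3)$ torus link and keep track of the fundamental group. Theorem~\ref{affine} uses the construction of homology planes from line arrangements, which is due to tom Dieck and Petrie \cite{DP93}. For recent work on Kirby diagrams of another class of affine surfaces, the Kaliman modifications of $\C^2$, see \cite{KM26}.

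\subsection*{Organization}
Section~\ref{prelim} fixes notation for plumbings, recalls Zaidenberg's surfaces and proves the crossing change lemma. In Section~\ref{proofs}, we first prove Theorems~\ref{main} and~\ref{family} together and deduce Theorem~\ref{definite}. We then prove Theorem~\ref{affine}, which gives a second proof of Theorem~\ref{main}, and finish with Theorem~\ref{many}.

\section{Plumbings, Homology Planes, and Contractible Manifolds}
\label{prelim}

\subsection{Plumbings}
\label{plumbings}

A \emph{labelled link} is a link $L\subset S^3$ in which each component carries a finite list of rational numbers. The list is called its \emph{label} and the numbers are called \emph{entries}. The label $(r_1,\dots,r_k)$ on a component $K$ prescribes $0$-surgery on $K$ and surgeries with coefficients $-1/r_1,\dots,-1/r_k$ on $k$ small meridians of $K$. We write $M(L)$ for the resulting $3$-manifold. Slam-dunks and Rolfsen twists \cite[Section~5.3]{GS99} give the following rules.
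\begin{itemize}
\item A label with a single entry $r$ means $r$-surgery.
\item An integer may be moved from one entry of a label to another, and a zero entry may be dropped.
\item A meridian of $K$ with label $(r)$, where $r\neq0$, may be replaced by an entry $-1/r$ in the label of $K$.
\item Mirroring $L$ and negating all entries reverses the orientation of $M(L)$.
\end{itemize}

A \emph{labelled tree} stands for the labelled link with an unknot for each vertex and a Hopf clasp for each edge. Every label can be written as $(e,r_1,\dots,r_k)$ with $e\in\mathbb{Z}$ and $0<r_j<1$. We then obtain an integral plumbing graph by giving the vertex the weight $e$ and attaching, for each $j$, a linear chain with weights $-c_1,\dots,-c_m\leq-2$, where $1/r_j=c_1-1/(c_2-\cdots-1/c_m)$.

Let $I$ be the symmetric matrix indexed by the vertices of the labelled tree which has the sum of the entries of each label on the diagonal, $1$ for each edge, and $0$ elsewhere. It is the Schur complement of the chains in the intersection matrix. Hence the plumbing is negative-definite exactly when $I$ is. Its determinant is, up to sign, $\det I$ times the product of the denominators of all entries.

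We count nodes and branches intrinsically. For an irreducible plumbed homology sphere, the \emph{nodes} are the Seifert pieces of the JSJ decomposition, and the \emph{branches} are the JSJ tori together with the singular fibers. They are the nodes and edges of the minimal splice diagram \cite{EN85}. The \emph{JSJ tree} is the tree dual to the JSJ tori. We will use the following standard criterion. Suppose that a homology sphere is cut along tori into Seifert pieces, and that in each piece the boundary components and singular fibers number at least three in total. If the fibers on the two sides of each torus have different slopes, then this is the JSJ decomposition.

\subsection{Homology Planes}
\label{planes}

Let two smooth complex curves $\{y_1=0\}$ and $\{y_2=0\}$, with meridians $\mu_1$ and $\mu_2$, meet transversely at a point of a surface. Let $a,b$ be coprime positive integers. Blow up this point, and then double points of the total transform above it, until an exceptional curve $E$ appears on which $y_1$ and $y_2$ vanish to orders $a$ and $b$. The \emph{$(a,b)$-cut} adds to the complement of the curves the part $E^\circ\cong\C^*$ of $E$ which lies on no other component of the total transform. The meridian of $E$ is $a\mu_1+b\mu_2$. In the dual graph of the curves at infinity, the cut deletes an edge and appends the entries $-a/b$ and $-b/a$ to the first and the second curve, respectively. See \cite{DP93} or \cite[Section~2]{AS22}.

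Consider the curves $l=\{x=1\}$ and $c=\{u^2=x^3\}$ in $\C^2$, in this order. Let $S(a,b)$ be obtained from $\C^2\setminus(l\cup c)$ by the $(1,1)$-cut at $(x,u)=(1,1)$ and the $(a,b)$-cut at $(x,u)=(1,-1)$. The surfaces of Zaidenberg in Theorem~\ref{affine} are $S(n,n+1)$ and $S(n+1,n)$, see \cite[Section~2.4]{AS22}.

To find their graphs, compactify $\C^2$ to $\mathbb{CP}^2$. Three blow ups at the cusp produce a $(-1)$-curve which meets $c$, a $(-2)$-curve and a $(-3)$-curve. Three blow ups at the flex at infinity produce a $(-1)$-curve which meets $c$, the line at infinity (now of weight $-2$), and a chain of two $(-2)$-curves leading to $l$. At this stage $l$ and $c$ have weight $0$. After the two cuts their labels are $(-1,-a/b)$ and $(-1,-b/a)$. Absorbing the chains into labels, we obtain the labelled path
\begin{equation}
\label{path}
\left(-1,\tfrac12,\tfrac13\right)\ \text{------}\ \left(-1,-\tfrac ba\right)\ \text{------}\ \left(-1,\tfrac12,\tfrac{2a+b}{3a+b}\right).
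\end{equation}
It expands to $W(n)$ for $(a,b)=(n,n+1)$, and to $W'(n)$ for $(a,b)=(n+1,n)$.

\subsection{Crossing Changes and Contractible Manifolds}

The first lemma is the usual form of Mazur's argument.

\begin{lemma}
\label{mazur}
Let $Z$ be obtained by attaching $k$ $2$-handles to $\natural^k S^1\times B^3$, and suppose that $\partial Z$ is a homology sphere. If $\pi_1(Z)$ is abelian, then $Z$ is contractible. In particular, a homology sphere which is related to $S^1\times S^2$ by integral surgery on a knot bounds a Mazur manifold.
\end{lemma}

\begin{proof}
Turned upside down, $Z$ is built on $\partial Z$ from handles of index at least two. So $\pi_1(Z)$ is a quotient of the perfect group $\pi_1(\partial Z)$, and it is trivial if it is abelian. Then $Z$ has the homotopy type of a simply connected $2$-complex with Euler characteristic one, so it is contractible. For $k=1$ the group $\pi_1(Z)$ is cyclic.
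\end{proof}

Let $L$ be a labelled link and fix a crossing between two different components $K$ and $K'$. For a non-zero rational number $x$, let $L^x$ be obtained by changing this crossing, appending $-x$ to the label of $K$, and appending $-1/x$ to the label of $K'$. Let $H\subset M(L)$ be the exterior of the two strands in a small ball around the crossing.

\begin{lemma}
\label{crossing}
The manifold $M(L^x)$ is obtained from $M(L)$ by integral surgery on a knot $J\subset H$ such that $\pi_1(H)/\langle\langle J\rangle\rangle$ is cyclic. The construction is local, so it may be performed at several crossings at once.
\end{lemma}

\begin{proof}
By mirroring we may assume that $x=p/q$ with $p,q>0$ coprime. We use induction on $p+q$.

Disregarding orientations, a crossing can be read as a two-strand braid in two perpendicular directions. In one of them it is a right-handed half twist. Blow up along a $(-1)$-framed circle $E$ around this braid. This inserts a left-handed full twist, so it changes the crossing. It also lowers the framings of $K$ and $K'$ by one, since each of them links $E$ once. Thus $M(L)=M(\widetilde L)$, where $\widetilde L=L^1\cup E$ and $E$ has label $(-1)$.

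If $x=1$, let $J$ be the core of the surgery solid torus of $E$. Erasing $E$ is an integral surgery on $J$. In $H$, the knot $J$ is a circle around the two strands. It represents the product of two free generators of $\pi_1(H)$, so the quotient is cyclic.

If $x\neq1$, we may exchange $K$ and $K'$ and assume that $x>1$. Draw $E$ so that it passes over both strands and then under both strands. Apply the inductive hypothesis to $\widetilde L$, with the parameter $x-1$ and the components $K$ and $E$, at the crossing where $E$ passes over $K$. We obtain a knot $J$ in the exterior $\widetilde H\subset H$ of this crossing. Surgery on $J$ unhooks $E$ from $K$, and the new entries of $K$ are $-1$ and $-(x-1)$, which combine to $-x$. The circle $E$ is now a meridian of $K'$ with label
\[ \left(-1,-\tfrac1{x-1}\right)=\left(-\tfrac{x}{x-1}\right). \]
So the new entries of $K'$ are $-1$ and $(x-1)/x$, which combine to $-1/x$. The result is $M(L^x)$.

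It remains to see that $\pi_1(\widetilde H)\to\pi_1(H)$ is onto. Use the Wirtinger presentation for the part of $\widetilde L$ in the original ball. The group $\pi_1(H)$ is generated by the meridians $\mu$ and $\mu'$ of the arcs of $K$ and $K'$ that pass over $E$, and by the meridian $\varepsilon$ of the arc of $E$ that passes over the strands. For suitable orientations, the surgery relation of $E$ equates $\varepsilon^{\pm1}$ with a product of $\mu$ and $\mu'$. Hence $\mu$ and $\varepsilon$ generate $\pi_1(H)$, and both come from $\pi_1(\widetilde H)$. Therefore $\pi_1(H)/\langle\langle J\rangle\rangle$ is a quotient of the cyclic group $\pi_1(\widetilde H)/\langle\langle J\rangle\rangle$.
\end{proof}

Finally, recall that the \emph{splice} of two knots in $S^3$ is the homology sphere obtained by gluing their exteriors so that the meridian of each knot is the Seifert longitude of the other.

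\begin{lemma}
\label{splice}
Let $R$ be a knot obtained from a two-component unlink by attaching one band. Then the splice of $R$ with any knot $K\subset S^3$ bounds a Mazur manifold.
\end{lemma}

\begin{proof}
Let $U_1\cup U_2$ be the unlink, and let $C$ be a close $0$-framed push-off of $U_2$ which misses the band. Then $0$-surgery on $C$ gives $S^1\times S^2$. In this manifold $U_2$ bounds a disk whose interior misses $U_1$ and the band, so $R$ is isotopic to $U_1$. Since $U_1\cup C$ is an unlink, $R$ has become an unknot in a ball, with exterior $(S^1\times D^2)\,\#\,(S^1\times S^2)$. The Seifert longitude of $R$ is still null-homologous in this exterior, because $\operatorname{lk}(R,C)=0$. So it is the meridian of $S^1\times D^2$.

In the splice this curve is glued to the meridian of $K$. Thus the same integral surgery on $C$ turns the splice into $S^3\,\#\,(S^1\times S^2)$, and Lemma~\ref{mazur} applies.
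\end{proof}

\section{Proofs of Theorems}
\label{proofs}

We begin with the manifolds $M=M(x_1,x_2,x_3)$, reading the indices of the parameters modulo three. As a labelled tree, Figure~\ref{fig:M} has a center $v_0$ with label $(-1)$ and three further vertices $v_i$ with labels $(-1,-x_i,-1/x_{i-1})$.

\begin{proof}[Proof of Theorem~\ref{main} and Theorem~\ref{family}]
The quadratic form of the matrix $I$ is
\begin{equation}
\label{form}
-(t_0-t_1-t_2-t_3)^2-\frac{(p_1t_1-q_1t_2)^2}{p_1q_1}-\frac{(p_2t_2-q_2t_3)^2}{p_2q_2}-\frac{(p_3t_3-q_3t_1)^2}{p_3q_3}.
\end{equation}
Hence $\det I=(p_1p_2p_3-q_1q_2q_3)^2/\prod p_iq_i$. By \eqref{unimodular} the fractions $p_i/q_i$ are reduced, and the plumbing has determinant $\pm1$. So $M$ is a homology sphere.

Blow down $v_0$. This presents $M$ by the closure $K_1\cup K_2\cup K_3$ of the full twist
\[ \Delta^2=\sigma_1\sigma_2\sigma_2\sigma_1\sigma_2\sigma_2, \]
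where $K_i$ is the $i$-th strand and has label $(-x_i,-1/x_{i-1})$.

\smallskip
\noindent\emph{One surgery.} Suppose that one of the six integers is $\pm1$. After a cyclic change of indices, $x_1$ or $1/x_3$ is an integer. Let $L$ be the closure of $\sigma_1\sigma_2\sigma_2\sigma_1\sigma_2\sigma_2^{-1}$ with the labels
\[ K_1:\ (-x_1,-1/x_3),\qquad K_2:\ (-1/x_1),\qquad K_3:\ (-x_3). \]
The last crossing is between $K_2$ and $K_3$. Lemma~\ref{crossing} at this crossing, with $x=x_2$, shows that $M$ is an integral surgery on a knot in $M(L)$.

The braid equals $\sigma_1\sigma_2^2\sigma_1$, so $K_1$ is an unknot and $K_2$, $K_3$ are two of its meridians. Thus $M(L)$ is given by an unknot with label
\[ (-x_1,\ -1/x_3,\ x_1,\ 1/x_3). \]
Two of these entries are opposite integers and cancel, which leaves a label $(r,-r)$. This describes surgery on the Hopf link with coefficients $r$ and $1/r$. The result is a union of two solid tori with infinite first homology, so it is $S^1\times S^2$. By Lemma~\ref{mazur}, $M$ bounds a Mazur manifold.

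\smallskip
\noindent\emph{Two surgeries.} In the general case, let $L$ be the closure of $\sigma_1^{-1}\sigma_2^{-1}\sigma_2\sigma_1\sigma_2\sigma_2$ with the labels
\[ K_1:\ (0),\qquad K_2:\ (-x_2),\qquad K_3:\ (-1/x_2). \]
The braid equals $\sigma_2^2$, so $L$ is the split union of an unknot and a Hopf link, and $M(L)=\#^2S^1\times S^2$. Apply Lemma~\ref{crossing} at the first crossing with $(K,K',x)=(K_1,K_2,x_1)$, and at the second crossing with $(K,K',x)=(K_3,K_1,x_3)$. The two surgeries produce $M$. Hence $M=\partial Z$, where $Z$ is obtained by attaching two $2$-handles to $\natural^2S^1\times B^3$.

Each label of $L$ has a single entry, so $M(L)$ is a Dehn filling of the exterior of $L$. Therefore $\pi_1(Z)$ is a quotient of
\[ \pi_1(S^3\setminus L)=\langle m_1,m_2,m_3\mid [m_2,m_3]\rangle, \]
where the $m_i$ are the Wirtinger generators at the start of the braid. By Lemma~\ref{crossing}, the generators at each of the two chosen crossings commute in $\pi_1(Z)$. The first crossing gives $[m_1,m_2]=1$. The arc of $K_1$ which leaves this crossing therefore still represents $m_1$, and the second crossing gives $[m_1,m_3]=1$. So $\pi_1(Z)$ is abelian, and $Z$ is contractible by Lemma~\ref{mazur}. This proves Theorem~\ref{family}.

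\smallskip
\noindent\emph{The Ramanujam plumbings.} Let $a,b\geq1$ with $|a-b|=1$, and set
\[ x_1=\frac{-2}{1},\qquad x_2=\frac{-2}{3},\qquad x_3=\frac{2a+b}{3a+b}. \]
Then $p_1p_2p_3-q_1q_2q_3=4(2a+b)-3(3a+b)=b-a$ and $q_1=1$, so $M$ bounds a Mazur manifold. In the labelled tree of $-M$ the center has label $(1)$, and the other labels are
\begin{align*}
v_1&:\ \left(1,-2,\tfrac{3a+b}{2a+b}\right)=\left(\tfrac{a}{2a+b}\right),\\
v_2&:\ \left(1,-\tfrac23,-\tfrac12\right)=\left(-1,\tfrac13,\tfrac12\right),\\
v_3&:\ \left(1,\tfrac{2a+b}{3a+b},-\tfrac32\right)=\left(-1,\tfrac{2a+b}{3a+b},\tfrac12\right).
\end{align*}
Absorbing $v_1$ changes the central label to $\left(1,-\frac{2a+b}{a}\right)=\left(-1,-\frac ba\right)$. We have reached the path \eqref{path}. Taking $(a,b)=(n,n+1)$ and $(a,b)=(n+1,n)$ proves Theorem~\ref{main}.
\end{proof}

The negative-definite examples can now be read off from the quadratic form.

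\begin{proof}[Proof of Theorem~\ref{definite}]
If all $x_i$ are positive, then \eqref{form} is negative-definite, and hence so is the plumbing. The weight of $v_i$ is $-1-\lceil x_i\rceil-\lceil 1/x_{i-1}\rceil\leq-3$ for $i=1,2,3$. The only vertex of weight $-1$ is therefore the trivalent vertex $v_0$, so the graph is minimal. Negative-definite plumbings are resolution graphs of normal surface singularities by Grauert's criterion, see \cite{EN85}.

Both families satisfy \eqref{unimodular}, since
\[ 4(3n+1)-3(4n+1)=1\qquad\text{and}\qquad 4(9n-2)-9(4n-1)=1. \]
So Theorem~\ref{family} provides the fillings.

In the first family, the label of $v_1$ is $\left(-\frac{13n+4}{3n+1}\right)$, and it becomes a singular fiber of order $13n+4$ at $v_0$. The singular fibers at $v_2$ and $v_3$ have orders $\{2,3\}$ and $\{2,4n+1\}$. In the second family, the piece at $v_0$ has three boundary tori, and the singular fibers at $v_1,v_2,v_3$ have orders $\{3,9n-2\}$, $\{2,3\}$ and $\{2,4n-1\}$.

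Fibers of adjacent pieces intersect once. By the criterion of Section~\ref{plumbings}, these are the JSJ decompositions, which gives the numbers of nodes and branches. The orders of the singular fibers distinguish the members of each family.
\end{proof}

We turn to the affine surfaces.

\begin{proof}[Proof of Theorem~\ref{affine}]
Let $S=S(a,b)$ with $|a-b|=1$.

\smallskip
\noindent\emph{Step 1: four lines.} Put
\[ s=\frac{u-x}{x-1},\qquad t=\frac{u-x^2}{x-1}=s-x. \]
The blow up of $\C^2$ at $(1,1)$, with the strict transform of $l$ removed, is an affine plane with coordinates $(s,t)$. Substituting $u=x+s(x-1)$ gives
\[ u^2-x^3=(x-1)g,\qquad g=s^3-s^2t-t^2. \]
So the result of the first cut is $\{g\neq0\}\subset\C^2$.

Now set $\xi=t/s$ and $\eta=t^2/s^3$. This monomial change of coordinates on $\{st\neq0\}$ has the inverse $s=\xi^2/\eta$, $t=\xi^3/\eta$, and $g=s^3(1-\xi-\eta)$. Hence $\{stg\neq0\}$ is the complement in $\mathbb{CP}^2$ of the four lines in general position
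\[ \ell_0=\{\xi+\eta=1\},\qquad \ell_1=\{\eta=0\},\qquad \ell_2=\{\xi=0\},\qquad \ell_3=\text{the line at infinity}. \]
We have $[1:\xi:\eta]=[s^3:s^2t:t^2]$. So putting back $\{t=0,\ s\neq0\}$ is the $(2,1)$-cut at $\ell_1\cap\ell_2$, and putting back $\{s=0,\ t\neq0\}$ is the $(2,3)$-cut at $\ell_2\cap\ell_3$.

Near $(x,u)=(1,-1)$, use the coordinates $y_1=x-1$ and $y_2=u^2-x^3$. There $y_1s$ and $y_1t$ are units. Hence $\eta$ is a unit times $y_1$, and $1-\xi-\eta$ is a unit times $y_1^2y_2$. Thus $\eta$ and $(1-\xi-\eta)/\eta^2$ are local coordinates defining $l$ and $c$, and the $(a,b)$-cut at this point is the $(a,2a+b)$-cut at $\ell_1\cap\ell_0$. We conclude that $S$ is obtained from the complement of the four lines by these three cuts.

\smallskip
\noindent\emph{Step 2: moving one cut.} Let $P$ be the compact exterior of the four lines, let $\mu_i$ be the meridian of $\ell_i$, and let $T_{ij}\subset\partial P$ be the linking torus of $\ell_i\cap\ell_j$. These tori divide $\partial P$ into four copies of $S^1\times\Pi$, one for each line. Here $\Pi$ is a pair of pants and $S^1$ is the meridian of the line.

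A cut adds a neighborhood of the annulus $E^\circ$. On the compact exterior, it glues $V\times[0,1]$, with $V$ a solid torus, along $\partial V\times[0,1]$ to a neighborhood of the linking torus in the boundary. The meridian of $V$ goes to the meridian of $E$. We call this \emph{capping} the torus. The result depends only on the isotopy class of the torus with its slope. So $S$ is the interior of the manifold $Z$ obtained from $P$ by capping $T_{12}$, $T_{23}$ and $T_{01}$.

Cap $T_{12}$ first. In the new boundary, the copy of $S^1\times\Pi$ belonging to $\ell_1$ is Dehn filled along $2\mu_1+\mu_2$. This slope meets the fiber $\mu_1$ once, so the filled piece is $T^2\times[0,1]$. Its boundary tori are $T_{01}$ and $T_{13}$, which are therefore isotopic in the complement of $T_{23}$. Hence $Z$ is also obtained from $P$ by capping $T_{12}$ and $T_{23}$ as before, and $T_{13}$ along some slope.

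\smallskip
\noindent\emph{Step 3: handles.} Choose affine coordinates $(\alpha,\beta)$ on $\mathbb{CP}^2\setminus\ell_0$ such that $\ell_2=\{\alpha=0\}$, $\ell_3=\{\beta=0\}$ and $\ell_1=\{w=0\}$, where $w=1+\alpha+\beta$. For small $\epsilon>0$ we may take
\[ P=\{\,|\alpha|\geq\epsilon,\ \ |\beta|\geq\epsilon,\ \ \epsilon\leq|w|\leq2,\ \ |\alpha-\beta|\leq10\,\}. \]
Let $P_0=P\cap\{|w|\leq\frac12\}$. The map $w$ makes $P_0$ a bundle of pairs of pants over an annulus. This bundle extends over the disk $|w|\leq\frac12$, so it is trivial, and $P_0=(S^1\times\Pi)\times[0,1]$ with $S^1=\mu_1$. The tori $T_{12}$ and $T_{13}$ are two of the boundary components of $S^1\times\Pi$. Capping them turns $P_0$ into $N\times[0,1]$, where $N$ is the corresponding double Dehn filling of $S^1\times\Pi$. The filling along $2\mu_1+\mu_2$ gives $T^2\times[0,1]$. So $N$ is a solid torus whatever the second slope is, and $N\times[0,1]=S^1\times B^3$.

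Passing from $P_0$ to $P$ crosses the single double point $\ell_2\cap\ell_3$. This attaches one $2$-handle $h$, whose belt circle meets $T_{23}$ transversely in one point; compare \cite[Section~6.2]{GS99}. To see this, apply Morse theory to $|w|$ on the manifold with corners $P$. For $\frac12\leq|w|<2$ there are no critical points in the interior or on the open faces. On the corner $T_{23}=\{|\alpha|=|\beta|=\epsilon\}$ there are four, namely $(\pm\epsilon,\pm\epsilon)$. Such a point changes the sublevel set only if $|w|$ increases in both inward normal directions. This happens only at $(\epsilon,\epsilon)$, the maximum on $T_{23}$, which has index two. The cocore of the resulting handle $h$ is the real triangle $\{\alpha,\beta\geq\epsilon,\ w\leq2\}$. Its boundary crosses $T_{23}$ once and misses $T_{12}$ and $T_{13}$.

Finally, capping $T_{23}$ attaches a $2$-handle $h'$ along a curve $\gamma\subset T_{23}$, followed by a $3$-handle along the sphere obtained by compressing $T_{23}$ along $\gamma$. Choose $\gamma$ to miss the belt circle of $h$. Then the sphere meets this belt circle exactly once, so the $3$-handle cancels $h$. Thus $Z=(S^1\times B^3)\cup h'$. Its boundary is the homology sphere given by \eqref{path}, so $Z$ is a Mazur manifold by Lemma~\ref{mazur}.
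\end{proof}

It remains to produce arbitrarily many nodes.

\begin{proof}[Proof of Theorem~\ref{many}]
The cases $N=1$ and $N=2$ are in \cite{CH81} and \cite{M82}, and the case $N=3$ is Theorem~\ref{definite}(1).

Let $R$ be the square knot, which is obtained from a two-component unlink by attaching one band. Its exterior has three JSJ pieces: two trefoil exteriors, and an outer piece $S^1\times\Pi$ whose fiber is the meridian of $R$. Let $K$ be a non-trivial torus knot, or a cable of a knot built from non-trivial torus knots by cablings and connected sums. All cablings have winding number at least two. The splice $Y_K$ of $R$ and $K$ is a graph homology sphere, so it is plumbed \cite[Chapter~V]{EN85}. It bounds a Mazur manifold by Lemma~\ref{splice}.

The fiber of the outer piece of the exterior of $K$ is $\lambda_K+pq\,\mu_K$, where $(p,q)$ are the parameters of the torus knot or of the last cabling. Since $pq\neq0$, it differs from $\lambda_K$, which is the fiber on the other side. So the JSJ pieces of $Y_K$ are those of the two knot exteriors.

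For $N\geq4$, let $K$ be obtained from the $(2,2k+1)$ torus knot, $k\geq1$, by $N-4$ successive $(2,1)$-cablings. Its exterior has $N-3$ pieces and $N-2$ singular fibers. Then $Y_K$ has $N$ pieces, $N-1$ JSJ tori and $N+2$ singular fibers, so it has $N$ nodes and $2N+1$ branches. The largest order of a singular fiber is $2k+1$, so these manifolds are distinct.

For the last claim, choose a root of the given tree, and define a knot $K_v$ for each vertex $v$ as follows. If $v$ has no children, $K_v$ is a trefoil. If its children are $w_1,\dots,w_m$, then $K_v$ is the $(2,1)$-cable of $K_{w_1}\#\cdots\#K_{w_m}$. All these knots are prime. When $m=1$, the cable space of $K_v$ is glued to the exterior of $K_{w_1}$. When $m\geq2$, it is glued to a composing space, which is in turn glued to the exteriors of $K_{w_1},\dots,K_{w_m}$. If $K$ is the knot at the root, it follows by induction that the JSJ tree of $Y_K$ contains a subdivision of the given tree.
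\end{proof}

\begin{thebibliography}{Fre82}

\bibitem[AK79]{AK79} S. Akbulut and R. Kirby, \emph{Mazur manifolds}, Michigan Math. J. \textbf{26} (1979), 259--284.

\bibitem[AK14]{AK14} S. Akbulut and \c{C}. Karakurt, \emph{Heegaard Floer homology of some Mazur type manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4001--4013.

\bibitem[AL18]{AL18} S. Akbulut and K. Larson, \emph{Brieskorn spheres bounding rational balls}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1817--1824.

\bibitem[A\c{S}22]{AS22} R. Aguilar Aguilar and O. \c{S}avk, \emph{On homology planes and contractible $4$-manifolds}, arXiv:2210.11739.

\bibitem[CH81]{CH81} A. Casson and J. Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. \textbf{96} (1981), 23--36.

\bibitem[DP93]{DP93} T. tom Dieck and T. Petrie, \emph{Homology planes and algebraic curves}, Osaka J. Math. \textbf{30} (1993), 855--886.

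\bibitem[EN85]{EN85} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem[Fic84]{F84} H. C. Fickle, \emph{Knots, $\mathbb{Z}$-homology $3$-spheres and contractible $4$-manifolds}, Houston J. Math. \textbf{10} (1984), 467--493.

\bibitem[Fre82]{Fre82} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Gor75]{G75} C. McA. Gordon, \emph{Knots, homology spheres, and contractible $4$-manifolds}, Topology \textbf{14} (1975), 151--172.

\bibitem[GS99]{GS99} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[Kir78]{K78} R. Kirby, \emph{Problems in low dimensional manifold theory}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 273--312.

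\bibitem[Lis07]{L07} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem[Lok22]{L22} L. Lokteva, \emph{Constructing rational homology $3$-spheres that bound rational homology $4$-balls}, arXiv:2208.14850.

\bibitem[Man80]{M80} R. Mandelbaum, \emph{Four-dimensional topology: an introduction}, Bull. Amer. Math. Soc. \textbf{2} (1980), 1--159.

\bibitem[Mar82]{M82} N. Maruyama, \emph{Notes on homology $3$-spheres which bound contractible $4$-manifolds. II}, J. Tsuda College \textbf{14} (1982).

\bibitem[Maz61]{M61} B. Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of Math. \textbf{73} (1961), 221--228.

\bibitem[Ram71]{R71} C. P. Ramanujam, \emph{A topological characterisation of the affine plane as an algebraic variety}, Ann. of Math. \textbf{94} (1971), 69--88.

\bibitem[\c{S}av20]{S20} O. \c{S}avk, \emph{Classical and new plumbed homology spheres bounding contractible manifolds and homology balls}, arXiv:2012.12587.

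\bibitem[TKM26]{KM26} \emph{Topology of Kaliman modifications}, preprint (2026), arXiv:2612.14189.

\bibitem[Zai93]{Z93} M. Zaidenberg, \emph{An analytic cancellation theorem and exotic algebraic structures on $\C^n$, $n\geq3$}, Ast\'erisque \textbf{217} (1993), 251--282.

\end{thebibliography}

\end{document}
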